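# Self-linkage, squares, and complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Franco, Kleiman, and Lascu: in characteristic 0, a subcanonical and self-linked Cohen–Macaulay subscheme of codimension 2 in $\mathbf P^n$, with $n\ge3$, is a complete intersection. Self-linkage yields a polynomial identity $h^2=a_1f_1+a_2f_2$. By differentiating it along a pencil, we show that $a_1$ or $a_2$ is a nonzero constant. The theorem follows, together with its description of the linking hypersurfaces.

## 1. Introduction

The goal of this note is a simpler proof of Theorem (3.1) below, which is due to Franco, Kleiman, and Lascu [6, Thm. (3.2)]. Let $X\subset\mathbf P^n$ be Cohen–Macaulay of pure codimension 2, possibly reducible and nonreduced, with $n\ge3$ and in characteristic 0. Suppose $X$ is subcanonical and is self-linked by hypersurfaces $F_1$ and $F_2$. The theorem says that, up to the order of $F_1$ and $F_2$, there is a hypersurface $F_3$ with $X=F_1\cap F_3$ and $F_1\cap F_2=F_1\cap 2F_3$. For smooth $X$, Beorchia and Ellia [2] had shown earlier that $X$ is a complete intersection.

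The proof in [6] starts by cutting $X$ out of $F_1\cap F_2$ with a third hypersurface $F_3$, by Gherardelli linkage. It then rules out common components of the $F_i$, splits the conormal sequence of $X$ in $F_3$, and transfers the splitting to an integral component of $F_3$. There it applies Braun's theorem [3], an extension of work of Ellingsrud, Gruson, Peskine, and Strømme [5], which turns the splitting into a statement about numerical equivalence. An intersection argument with two residual divisors finishes the proof.

We'll keep only the first of these steps, and prove it directly. Say $F_1$, $F_2$, $F_3$ have equations $f_1$, $f_2$, $h$. Then
$$h^2=a_1f_1+a_2f_2,$$
and $f_1,f_2,a_1,a_2$ have no common zero in $\mathbf P^n$. This observation is not new. Mohan Kumar [8] met the same configuration in $\mathbf P^3$ while studying rank-2 bundles on $\mathbf P^4$. He noted the absence of common zeros, and obtained a complete intersection in characteristic 0 through an analysis of the line bundles on a surface. His argument is the closest to ours that we know.

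Thus both [6] and [8] place the difficulty in a theorem about divisor classes on a possibly singular hypersurface. Our contribution, the proof of Proposition (2.4), removes the need for any such theorem. On the variety $f_1=tf_2$, $a_2=-ta_1$, the derivative of the identity gives a relation $dt=\sum\psi_i\,dx_i$. But this variety contains a line along which the $x_i$ vanish and $t$ varies. Two basic properties of normal varieties turn this into a contradiction. No normal bundle, Picard group, or intersection number appears, and there are no cases to distinguish.

The characteristic is used just once. As a byproduct, we'll recover Arsie's result [1, Prop. A] that, for $n\ge4$, the scheme $X$ is a complete intersection in every characteristic. We'll also obtain the theorem for curves in $\mathbf P^3$ whenever the characteristic does not divide $\deg F_1-\deg F_2$.

In Section 2, we'll derive the identity and differentiate it. In Section 3, we'll deduce the theorem, and close with a remark and an example in positive characteristic.

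## 2. Self-linkage and squares

**Setup (2.1)** Let $k$ be an algebraically closed field, and $P:=\mathbf P^n_k$ with $n\ge3$. Let $X\subset P$ be a nonempty closed subscheme, Cohen–Macaulay of pure codimension 2. Assume that $X$ is *subcanonical*: its dualizing sheaf satisfies $\omega_X\cong\mathcal O_X(\alpha)$ for some integer $\alpha$.

For $i=1,2$, let $F_i:f_i=0$ be a hypersurface of degree $m_i$. Assume that $X$ is *self-linked* by $F_1$ and $F_2$: the scheme $Z:=F_1\cap F_2$ has codimension 2 and contains $X$, and the ideal sheaves in $\mathcal O_P$ satisfy
$$\mathcal I_Z:\mathcal I_X=\mathcal I_X.\tag{2.1.1}$$
In particular, $\mathcal I_X^2\subset\mathcal I_Z\subset \mathcal I_X$, so $X$ and $Z$ have the same points.

**Proposition (2.2)** *In the setup of* (2.1), *there are a nonzero form $h$ of some degree $m>0$ and forms $a_i$ of degree $2m-m_i$, possibly zero, such that $f_1,f_2,h$ generate $\mathcal I_X$ and*
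$$h^2=a_1f_1+a_2f_2.\tag{2.2.1}$$
*Moreover, $f_1,f_2,a_1,a_2$ have no common zero in $P$.*

**Proof.** By standard duality theory (see [4, Ch. 21]), we have $\omega_Z\cong\mathcal O_Z(m_1+m_2-n-1)$ and $\omega_X\cong\mathcal Hom(\mathcal O_X,\omega_Z)$. So (2.1.1) gives
$$\mathcal I_X/\mathcal I_Z\cong\mathcal Hom(\mathcal O_X,\mathcal O_Z)\cong\mathcal O_X(-m),\qquad m:=m_1+m_2-n-1-\alpha .$$

Since $n\ge3$, both $H^1$ and $H^2$ vanish for every $\mathcal O_P(j)$. Hence the Koszul resolution of $\mathcal I_Z$ shows that $H^1(\mathcal I_Z(j))=0$ for all $j$, and that every form in $H^0(\mathcal I_Z(j))$ lies in the ideal $(f_1,f_2)$. By the first fact, $1\in H^0(\mathcal O_X)$ lifts to a form $h\in H^0(\mathcal I_X(m))$. Then $f_1,f_2,h$ generate $\mathcal I_X$. As $h$ is nonzero and vanishes on $X$, we have $m>0$. The second fact, applied to $h^2$, gives (2.2.1).

Now let $x$ be a common zero of $f_1$ and $f_2$; then $x\in X$. Set $A:=\mathcal O_{P,x}$, let $I$ and $J$ be the stalks of $\mathcal I_X$ and $\mathcal I_Z$ at $x$, and dehomogenize the forms to view them in $A$.

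The ideal $I$ is generated by two elements, by Serre's familiar argument. Namely, $A/I$ is Cohen–Macaulay of codimension 2, so its minimal free resolution has the form $0\to A^r\to A^{r+1}\to A$. Then $\omega_{X,x}\cong\operatorname{Ext}^2_A(A/I,A)$ needs exactly $r$ generators, and so $r=1$.

By Nakayama's lemma, two of $f_1,f_2,h$ therefore generate $I$. As $I\ne J$, we may assume by symmetry that $I=(f_1,h)$. Write $f_2\equiv ch \pmod{f_1}$. Then $cI\subset J$, so $c\in I$ by (2.1.1); say $c\equiv c'h\pmod{f_1}$. Hence
$$f_2\equiv c'h^2\equiv c'a_2f_2\pmod{f_1}.$$
Since $f_2$ is a nonzerodivisor modulo $f_1$, we get $c'a_2\equiv1\pmod{f_1}$. Thus $a_2(x)\ne0$. ∎

**Remark (2.3)** The existence of $h$ is a special case of the Gherardelli linkage theorem; see [6, Thm. (2.5)], and see [6, §1] for its history. The local computation of $a_2$ is essentially the one in [8].

**Proposition (2.4)** *Let $k$ be algebraically closed of characteristic $0$, and let $n\ge3$. Let $f_1,f_2,a_1,a_2,h\in k[x_0,\dots,x_n]$ satisfy $h^2=a_1f_1+a_2f_2$. If $f_1,f_2,a_1,a_2$ all vanish at the origin of $\mathbf A^{n+1}$, then they have another common zero.*

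**Proof.** Suppose the origin is their only common zero. Introduce a new variable $t$, and set
$$u:=f_1-tf_2\quad\text{and}\quad v:=a_2+ta_1 .$$
Then
$$h^2=a_1u+f_2v.\tag{2.4.1}$$
In $\mathbf A^{n+1}\times\mathbf A^1$, the locus $u=v=0$ contains the line $L:=\{0\}\times\mathbf A^1$. Let $W$ be an irreducible component of this locus that contains $L$, with its reduced structure. Then $\dim W\ge n\ge3$.

Write $u_i:=\partial u/\partial x_i$ and $v_i:=\partial v/\partial x_i$. On $W$, the functions $u$ and $v$ vanish, and hence so does $h$. Differentiating (2.4.1) with respect to $x_i$ and then restricting, we obtain
$$a_1u_i+f_2v_i=0\quad\text{on }W.\tag{2.4.2}$$
If $f_2$ and $a_1$ both vanish at a point of $W$, then so do $f_1$ and $a_2$, and the point lies on $L$. So the open sets $f_2\ne0$ and $a_1\ne0$ cover $W-L$. By (2.4.2), the function $u_i/f_2$ on the first set and the function $-v_i/a_1$ on the second patch to a regular function $\psi_i$ on $W-L$. Furthermore, on $W$ we have
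$$0=du=\sum u_i\,dx_i-f_2\,dt\quad\text{and}\quad 0=dv=\sum v_i\,dx_i+a_1\,dt.$$
Therefore
$$dt=\sum\psi_i\,dx_i\quad\text{on }W-L.\tag{2.4.3}$$

In the normalization $\widetilde W$ of $W$, the preimage of $L$ has dimension 1, hence codimension at least 2. On a normal variety, a function that is regular off a closed subset of codimension at least 2 is regular everywhere. So each $\psi_i$ is regular on $\widetilde W$.

Let $V$ be the normalization of the blowup of $W$ along $L$. The map $V\to W$ is birational and surjective, and it factors through $\widetilde W$. So the $\psi_i$ are regular on $V$. The 1-form $dt-\sum\psi_i\,dx_i$ is then regular on $V$, and by (2.4.3) it vanishes on a dense open set. Hence it vanishes on the whole smooth locus $V^{\rm sm}$.

The preimage of $L$ in $V$ is a Cartier divisor that maps onto $L$. Let $E$ be an irreducible component of it that dominates $L$, with its reduced structure. Since a normal variety is smooth in codimension 1, the divisor $E$ meets $V^{\rm sm}$. Pull the equation $dt=\sum\psi_i\,dx_i$ back to $E\cap V^{\rm sm}$. Every $x_i$ vanishes on $E$, so we get $dt=0$ there. As the characteristic is 0, the function $t$ is constant on $E$. But $E$ dominates $L$, a contradiction. ∎

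**Remark (2.5)** When $n=3$ and the five polynomials are forms of the same degree, Proposition (2.4) says that there is no nonconstant morphism from $\mathbf P^3$ to a smooth quadric threefold. That case is also covered by Lazarsfeld's theorem on smooth images of projective space [7].

## 3. Complete intersections

**Theorem (3.1)** (Franco–Kleiman–Lascu) *Let $k$ be algebraically closed of characteristic $0$, and let $n\ge3$. Let $X\subset\mathbf P^n_k$ be a Cohen–Macaulay closed subscheme of pure codimension $2$. Suppose that $X$ is subcanonical, and is self-linked by hypersurfaces $F_1$ and $F_2$ of degrees $m_1$ and $m_2$. Then $X$ is a complete intersection. More precisely, possibly after interchanging $F_1$ and $F_2$, the degree $m_2$ is even, and some hypersurface $F_3$ of degree $m_2/2$ satisfies*
$$X=F_1\cap F_3\quad\text{and}\quad F_1\cap F_2=F_1\cap2F_3$$
*as schemes.*

**Proof.** Take $h,a_1,a_2$ as in Proposition (2.2). The forms $f_1,f_2,a_1,a_2$ have no common zero in $\mathbf A^{n+1}-\{0\}$. So, by Proposition (2.4), one of them does not vanish at the origin. Being homogeneous, it is a nonzero constant. It is neither $f_1$ nor $f_2$, so after interchanging the indices if necessary, it is $a_2$.

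Now (2.2.1) gives $m_2=2m$ and $(f_1,f_2)=(f_1,h^2)$. Consequently $(f_1,f_2,h)=(f_1,h)$, and this ideal defines $X$. Thus $F_3:h=0$ has all the asserted properties. ∎

**Remark (3.2)** Suppose instead that $k$ has characteristic $p>0$. The only step above that can fail is the passage from $dt=0$ to the constancy of $t$, at the end of the proof of (2.4). In two situations it can be avoided, and then all of Theorem (3.1) remains valid.

First, suppose $n\ge4$. Then (2.4) is immediate, since four equations cannot define an isolated point of $\mathbf A^{n+1}$. We thereby recover [1, Prop. A], together with the more precise conclusion about $F_3$.

Second, suppose $p$ does not divide $m_1-m_2$. Run the proof of (2.4) on the forms provided by (2.2). On $W$, Euler's formula gives
$$\sum x_iu_i=(m_1-m_2)\,tf_2\quad\text{and}\quad\sum x_iv_i=-(m_1-m_2)\,ta_1.$$
Hence $\sum x_i\psi_i=(m_1-m_2)\,t$ on $W-L$, and so on $V$. Restricting to $E$ gives $t=0$, which is again a contradiction.

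**Example (3.3)** In characteristic 2, Proposition (2.4) fails for $n=3$, because
$$(x_0x_2+x_1x_3)^2=x_2^2\cdot x_0^2+x_3^2\cdot x_1^2 .$$
With $f_1:=x_0^2$ and $f_2:=x_1^2$, we have $t=(x_0/x_1)^2$ in the function field of $W$. So $dt=0$, although $t$ is not constant. Theorem (3.1) also fails for certain double lines in $\mathbf P^3$ in characteristic 2; see [6, Ex. (3.4)], which builds on work of Ferrand, Rao, and Migliore.
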